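\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{teormain}{Main Theorem}
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\H{\mathbb{H}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\Cov{\mathrm{Cov}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\inte{\operatorname{int}}

\begin{document}
\title{Discrete polynomial correspondences\\ and Klein combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullett and Lomonaco proved that the correspondence $\F_a$ is a mating with the modular group whenever it has a Klein combination pair of fundamental domains and a connected limit set. We show that for transcendental $a$ the first hypothesis follows from discontinuity of the action at a single point.

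More generally, let $\F$ be the composition of the deleted covering correspondences of two polynomials, of any degrees, with poles at different points. If $\F$ has no relations and no accidental parabolics, then either $\F$ is a Klein combination along a Jordan curve, or it acts discontinuously nowhere outside the basins of isolated attractors. The first alternative holds exactly when the action is discontinuous at a pole. This is a counterpart for correspondences of Maskit's characterisation of Schottky groups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sullivan's dictionary \cite{S} sets rational maps beside Kleinian groups. Both are special cases of algebraic correspondences, whose iteration goes back to Fatou \cite{F}. On the group side, the oldest source of discrete examples is Klein's combination theorem. Maskit \cite{Ma} proved a converse: a finitely generated free Kleinian group with no parabolic elements and non-empty ordinary set is a Schottky group. The purpose of this paper is to prove such a converse for correspondences.

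For a rational map $Q$, the \emph{deleted covering correspondence} $\Cov_0^Q:z\to w$ is defined by $(Q(z)-Q(w))/(z-w)=0$. The motivating examples are the correspondences of Bullett and Penrose \cite{BP1}, which in a suitable coordinate are
$$\F_a=J\circ \Cov_0^Q,\qquad Q(z)=z^3-3z,$$
where $J$ is the M\"obius involution fixing the critical point $P=1$ and the point $a\neq 1$. The \emph{Klein combination locus} $\K$ consists of those $a$ for which $\Cov_0^Q$ and $J$ have fundamental domains, bounded by Jordan curves, with union $\Ch\setminus\{P\}$. For $a\in\K$, Bullett's combination theorem \cite{B} shows that $\F_a$ acts properly discontinuously off its limit set. Bullett and Lomonaco \cite{BL1} proved that if this limit set is connected, then $\F_a$ is a mating of the modular group with a map $z\mapsto z+1/z+A$. Matings of higher degree have since been constructed in \cite{BLLM,LLM,BLR}.

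These results assume or construct a combination. They do not say whether a correspondence can be discrete in some other way. For $\F_a$ the question is taken up in \cite{BLLSR}. The authors of that paper exhibit isolated discrete parameters outside $\K$, and they expect that for a dense set of $a\notin\overline\K$ the space of grand orbits has no Hausdorff component.

We work with a \emph{polynomial pair}: rational maps $Q_1,Q_2$ of degrees $d_1,d_2\ge2$, each with a single pole, the poles $\omega_1,\omega_2$ being distinct. The associated correspondence is
$$\F=\Cov_0^{Q_2}\circ\Cov_0^{Q_1}.$$
For $\F_a$ we have $Q_1=Q$ and $Q_2(z)=((z-1)/(z-a))^2$. The \emph{grand orbits} are the classes of the equivalence relation generated by the fibres of $Q_1$ and $Q_2$.

\begin{defi}\label{main-def}
(i) $\F$ is a \emph{Klein combination} if there is a Jordan curve which separates $\omega_1$ from $\omega_2$ and on which $Q_1$ and $Q_2$ are both injective.

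(ii) A point is \emph{regular} if it has a neighbourhood which meets every grand orbit in a finite set.

(iii) An \emph{isolated attractor} is an attracting fixed point of a univalent branch of some composition of the $\Cov_0^{Q_i}$, which has a punctured neighbourhood of regular points. Its \emph{basin} is the set of points whose grand orbits meet each of its neighbourhoods.
\end{defi}

Every point where the action is properly discontinuous is regular; compare \cite{BP2}. Isolated attractors arise, for instance, from attracting cycles inside the filled Julia set of a mating.

\begin{teormain}
Let $\F$ be one of the following:
\begin{enumerate}
\item $\F_a$, with $a$ transcendental;
\item $J\circ\Cov_0^Q$, where $Q=z^2+c_3z^3+\dots+c_dz^d$, the involution $J$ fixes $0$ and $a$, and $a,c_3,\dots,c_d$ are algebraically independent over $\mathbb Q$;
\item $\Cov_0^{Q_2}\circ\Cov_0^{Q_1}$, where $Q_1\in\C[z]$ and $Q_2\in\C[1/z]$ have any degrees $\ge2$ and algebraically independent coefficients.
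\end{enumerate}
Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\F$ is a Klein combination, and both poles are regular.
\item[(b)] Neither pole is regular, and every regular point lies in the basin of an isolated attractor.
\end{itemize}
For $\F_a$, alternative (a) holds if and only if $a\in\K$.
\end{teormain}

The second family is the one in which matings with Hecke groups are found \cite{BLLM}. The main theorem of \cite{BL1} now applies to every $\F_a$, with $a$ transcendental, for which $\infty$ is regular and the resulting limit set is connected. Outside $\K$ we obtain the following.

\begin{cor}\label{cor-outside}
Let $a\notin\K$ be transcendental. Then either $\F_a$ has no regular point, or it has an isolated attractor and $a$ has a neighbourhood, disjoint from $\K$, of parameters quasiconformally conjugate to $\F_a$. In particular, if $a\in\overline\K\setminus\K$ then $\F_a$ has no regular point.
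\end{cor}

In the third family, discreteness produces polynomial-like dynamics.

\begin{cor}\label{cor-poly}
If a pole is regular in case 3, then a branch of $\F$ is a proper holomorphic map $U\to V$ of degree $(d_1-1)(d_2-1)$, where $V$ is a disc and $U\Subset V$ is a finite union of discs.
\end{cor}

The paper is arranged as follows. Section \ref{prelim} defines the terms \emph{faithful} and \emph{accidental parabolic} and recalls some classical facts. Section \ref{dynamics} shows that each component of the regular set determines a Fuchsian group of finite area acting on a tree. In Section \ref{thma} we prove:

\begin{teorA}
If the correspondence of a polynomial pair is faithful and has no accidental parabolics, then exactly one of (a) and (b) holds. In case (a) the Jordan curve can be chosen to avoid the grand orbits of the critical points, except at a contact point.
\end{teorA}

In Section \ref{thmb} we prove:

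\begin{teorB}
The correspondences listed in the Main Theorem are faithful and have no accidental parabolics.
\end{teorB}

The Main Theorem and its corollaries are deduced at the end of that section.

Two ingredients are borrowed. The finiteness argument of Section \ref{dynamics} is that of Ahlfors \cite{Ah}, which Sullivan \cite{S} and McMullen and Sullivan \cite{MS} carried over to other holomorphic dynamical systems. Pulling back the midpoints of edges of a tree is a method of Stallings \cite{St}. Maskit's argument does not transfer directly, because the branches of a correspondence need not extend across the discs bounded by the resulting curves. We replace it by an orientation of these curves which is determined by the two poles.

The results stop short of a complete description of the $a$-plane in two respects. Algebraic parameters are not classified, and the examples of \cite{BLLSR} show that some exceptions are necessary. Also, we do not know whether the second possibility in Corollary \ref{cor-outside} occurs. The expectation of \cite{BLLSR} is therefore confirmed, in the sense that regular points are absent, only outside these hypothetical open sets.

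\section{Preliminaries}\label{prelim}

\subsection{Chains and Klein combinations}

A \emph{chain} of length $n$ is a sequence $(x_0,\dots,x_{2n})$ with
$$x_{2k+1}\in\Cov_0^{Q_1}(x_{2k}),\qquad x_{2k+2}\in\Cov_0^{Q_2}(x_{2k+1}).$$
The chains of length $n$ form an algebraic curve $X_n\subset\Ch^{2n+1}$. A chain is \emph{closed} if $x_{2n}=x_0$. We call $\F$ \emph{faithful} if it has finitely many closed chains of each length. Equivalently, the identity is not a branch of any iterate of $\F$.

A closed chain is \emph{parabolic} if $X_n$ has a local branch through it along which $\zeta(x_{2n})/\zeta(x_0)\to1$, where $\zeta$ is a coordinate centred at the initial point of the chain. For a chain avoiding the critical points, this says that the multiplier is $1$.

Suppose that $P$ is a simple critical point of both $Q_1$ and $Q_2$, with local deck involutions $\sigma_1,\sigma_2$. Then $\sigma_2\sigma_1(\zeta)=\zeta+b\zeta^2+\cdots$. We call $P$ a \emph{contact point} if $b\ne0$. We say that $\F$ has \emph{no accidental parabolics} if either there are no parabolic chains, or there is a contact point $P$ such that every parabolic chain is constant and equal to $P$.

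\begin{lemma}[Darboux]\label{darboux}
Let $Q$ be a rational map with a single pole $\omega$, injective on a Jordan curve $\gamma\not\ni\omega$. Let $B$ be the closed disc bounded by $\gamma$ which does not contain $\omega$. Then $Q$ maps $B$ homeomorphically onto the closed disc in $\C$ bounded by $Q(\gamma)$.
\end{lemma}

\begin{proof}
By the argument principle, a point inside $Q(\gamma)$ has one preimage in $B$ and a point outside has none. Since $Q$ is open, no interior point of $B$ is sent to $Q(\gamma)$.
\end{proof}

A Klein combination therefore divides the sphere into closed discs $B_1\ni\omega_2$ and $B_2\ni\omega_1$, with $Q_i$ injective on $B_i$. The next lemma is the ping-pong argument of \cite{B}.

\begin{lemma}\label{pingpong}
The poles of a Klein combination are regular.
\end{lemma}

\begin{proof}
Let $U$ be the preimage under $Q_1$ of a neighbourhood of $\infty$ disjoint from $Q_1(B_1)$. Then $\omega_1\in U\subset\inte B_2$. Two points of a grand orbit are joined by a sequence of distinct points, with steps alternately in fibres of $Q_1$ and $Q_2$.

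A $Q_1$-step preserves $U$. A $Q_2$-step sends $\inte B_2$ into $\inte B_1$, and a $Q_1$-step sends $\inte B_1$ into $\inte B_2\cap Q_1^{-1}(Q_1(B_1))$. Neither of these two sets meets $U$. So each grand orbit meets $U$ in at most one fibre of $Q_1$. The argument for $\omega_2$ is the same.
\end{proof}

\subsection{Quadratic differentials}

Write $\Q(Y)$ for the space of integrable holomorphic quadratic differentials on $Y$. We use three classical facts; see \cite{Ah,Be,GL}.
\begin{itemize}
\item[(Q1)] A bounded Beltrami differential $\mu$ on $\Ch$ equals $\bar\partial\xi$ for a vector field $\xi$ with modulus of continuity $O(r\log(1/r))$, which can be chosen linearly in $\mu$. If $q$ is a rational quadratic differential with simple poles, at all of which $\xi$ vanishes, then $\int\mu q=0$.
\item[(Q2)] If $Z\subset\Ch$ is closed and has at least three points, the rational quadratic differentials with simple poles in $Z$ are dense in $\Q(\Ch\setminus Z)$.
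\item[(Q3)] For a covering $Y\to S$ of connected hyperbolic surfaces, the push-forward $\Q(Y)\to\Q(S)$ is onto. If $\dim\Q(S)<\infty$, then $S$ is a compact surface with finitely many punctures.
\end{itemize}

\subsection{Petals and Fatou coordinates}\label{petals}

Let $h(\zeta)=\zeta+b\zeta^2+\cdots$ with $b\neq0$. There is an attracting petal and a conformal map $\varphi$ from it onto
$$V_R=\{w:\re w>R-|\im w|\},$$
with $\varphi\circ h=\varphi+1$ and with $\varphi^{-1}(w)\to0$ as $w\to\infty$. Every orbit which converges to $0$ without landing there enters the petal. See \cite[\S10]{Mi} and \cite[Proposition 2.1]{BL1}.

\section{Dynamics on the regular set}\label{dynamics}

In this section and the next, $\F$ is faithful and has no accidental parabolics.

Let $Z$ be the closure of the union of the grand orbits of the critical points of $Q_1$ and $Q_2$, and put $O=\Ch\setminus Z$. The poles belong to $Z$. Since $Q_i$ is open, $Z$ is a union of fibres of $Q_i$, and $Q_i:O\to Q_i(O)$ is a covering.

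The set $Z$ has at least three points. Otherwise the fibres of both maps would be orbits of finite groups of rotations fixing $\omega_1$ and $\omega_2$, and $\F$ would not be faithful. So the components of $O$ are hyperbolic. Note that every regular point has a punctured neighbourhood in $O$.

Fix a component $W$ of $O$ which contains a regular point, and a universal covering $g:\H\to W$. Let $E$ be the set of holomorphic maps $\H\to O$ obtained from $g$ by finitely many steps $u\to u'$ with $Q_1\circ u'=Q_1\circ u$ or $Q_2\circ u'=Q_2\circ u$. Each $u\in E$ is a universal covering of a component of $O$.

Define a connected graph $T$ as follows. Its edges are the elements of $E$. Its vertices of \emph{type} $i$ are the maps $Q_i\circ u$, and the edge $u$ joins $Q_1\circ u$ to $Q_2\circ u$. A vertex of type $i$ has $d_i$ edges, and these take different values at every point of $\H$. Put
$$\Gamma=\{\delta\in\mathrm{Aut}(\H):E\circ\delta=E\},\qquad \widehat W=\bigcup_{u\in E}u(\H).$$
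For $\delta$ to belong to $\Gamma$, it suffices that $u\circ\delta\in E$ for one $u\in E$. The group $\Gamma$ acts on $T$ by $\delta\cdot u=u\circ\delta^{-1}$, preserving types. The stabiliser of an edge or vertex is its group of deck transformations.

\begin{prop}\label{tree}
The graph $T$ is an infinite tree, and $\Gamma$ is a torsion-free Fuchsian group. Let $S=\H/\Gamma$. There are holomorphic maps $\pi:\widehat W\to S$ and $\pi_i:Q_i(\widehat W)\to S$ with
$$\pi=\pi_i\circ Q_i,\qquad \pi(u(z))=\Gamma z\quad\text{for all }u\in E.$$
The fibres of $\pi$ are grand orbits.
\end{prop}

\begin{proof}
A cycle $u_0,\dots,u_{2n}=u_0$ in $T$ would give a closed chain $(u_0(z),\dots,u_{2n}(z))$ for every $z\in\H$, contradicting faithfulness. So $T$ is a tree. It is infinite because every vertex has at least two edges.

If $u(z)=u'(z')$ with $u,u'\in E$, then $u=u'\circ\delta$ for an automorphism $\delta$ with $\delta z=z'$, and $\delta\in\Gamma$. Moreover, the grand orbit of $u(z)$ is $\{u''(z):u''\in E\}$. Hence $u(z)$ and $u'(z')$ have the same grand orbit exactly when $z'\in\Gamma z$.

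Suppose that distinct $\delta_j\in\Gamma$ tend to the identity. For all but countably many $z$, the points $g(\delta_jz)$ are eventually different from $g(z)$, converge to it, and lie in its grand orbit. This is impossible near a regular point, so $\Gamma$ is discrete.

An element of finite order fixes a vertex of $T$. It is then a deck transformation with a fixed point, so it is trivial. The maps $\pi$ and $\pi_i$ are now well defined.
\end{proof}

In particular all points of $\widehat W$ are regular, and $\pi$ is a covering on each component of $\widehat W$.

\begin{prop}\label{finite}
The surface $S$ is a compact Riemann surface $\overline S$ with finitely many punctures.
\end{prop}

\begin{proof}
Let $\mu$ be a bounded Beltrami differential on $S$. Extend $\widehat\mu=\pi^*\mu$ and $\mu_i=\pi_i^*\mu$ by zero to the sphere, so that $\widehat\mu=Q_i^*\mu_i$. Solve $\bar\partial\xi_i=\mu_i$ as in (Q1).

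Impose on $\mu$ the finitely many linear conditions that $\xi_i$ vanish at the critical values of $Q_i$. Near a critical point, $Q_i^*\xi_i$ is then $O(|\zeta|\log(1/|\zeta|))$. So $Q_i^*\xi_i$ is a continuous vector field, it vanishes at the critical points of $Q_i$, and $\bar\partial(Q_i^*\xi_i)=\widehat\mu$. The difference $Q_1^*\xi_1-Q_2^*\xi_2$ is holomorphic, and three further linear conditions make it zero.

Call the common vector field $\xi$. Its zero set is closed, is a union of fibres of each $Q_i$, and contains all critical points. Hence it contains $Z$. By (Q1) and (Q2),
$$\int_S\mu\,\pi_*q=\int_W\widehat\mu\, q=0\qquad\text{for all }q\in\Q(W).$$
By (Q3), a subspace of finite codimension in the space of Beltrami differentials annihilates $\Q(S)$. Thus $\Q(S)$ has finite dimension, and (Q3) gives the result.
\end{proof}

Let $p$ be a puncture of $S$. Choose the coordinate on $\H$ so that the stabiliser of a corresponding cusp is generated by $\tau(z)=z+1$. Choose a horodisc $H_p=\{\im z>c\}$ such that $H_p/\langle\tau\rangle$ embeds in $S$. We call $p$ \emph{ordinary} if $\tau$ fixes a vertex of $T$. Otherwise $\tau$ translates along an axis in $T$, and we call $p$ \emph{parabolic}.

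\begin{prop}\label{cusp}
Suppose that $p$ is parabolic. Then $\F$ has a contact point $P$, and $p$ is the only parabolic puncture of $S$. The element $\tau$ translates its axis by two edges. Every edge $u$ of the axis satisfies $u(z)\to P$ as $\im z\to\infty$ with $\re z$ bounded.
\end{prop}

\begin{proof}
Number the edges $u_k$ of the axis so that $u_0,u_1$ share a vertex of type $1$ and $u_{k+2n}=u_k\circ\tau$, with $n\ge1$. Then
$$\chi(z)=(u_0(z),\dots,u_{2n}(z))$$
is a chain from $u_0(z)$ to $u_0(z+1)$. No non-trivial power of $\tau$ is a deck transformation of $u_0$, so $u_0$ is injective on $H_p$.

We first show that $\chi(z+t)$ converges as $t\to+\infty$. The point $u_0(z+t)$ leaves every compact subset of $O$. Otherwise there would be integers $m_j\to\infty$ and deck transformations $\delta_j$ of $u_0$ with $\delta_j\tau^{m_j}(z)$ bounded in $\H$. Two of the elements $\delta_j\tau^{m_j}$ would coincide, making a power of $\tau$ a deck transformation.

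Sets of bounded hyperbolic diameter in $O$ become spherically small as they approach $Z$. Hence every accumulation point of $\chi(z+t)$ is a closed chain. There are finitely many of these, so $\chi(z+t)$ converges to a closed chain $\chi_\infty$, whose initial point $x$ lies in $Z$. The limit is independent of $z$, and the convergence is locally uniform in $z$. Since $\chi(z+t)\ne\chi_\infty$, the approach takes place within one local branch of $X_n$, the same for all $z$.

Take a M\"obius coordinate $\zeta$ with $\zeta(x)=0$ and with $\zeta=\infty$ at another point of $Z$. Let $\lambda\in\Ch$ be the limit of $\zeta(x_{2n})/\zeta(x_0)$ along this branch. The simply connected domain $u_0(H_p)$ omits $0$ and $\infty$, so by Koebe's theorem its hyperbolic density is at least $1/(2|\zeta|)$. Therefore
$$\left|\log\frac{\zeta(u_0(z+t+1))}{\zeta(u_0(z+t))}\right|\le\frac2{\im z-c}.$$
Letting $t\to\infty$ and then $\im z\to\infty$ gives $\lambda=1$. So $\chi_\infty$ is parabolic, and it must be the constant chain at a contact point $P$.

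Put $h=\sigma_2\sigma_1$, with Fatou coordinate $\varphi$ as in Section \ref{petals}. For large $m$, locally uniformly in $z$, we have
$$u_1(z+m)=\sigma_1(u_0(z+m)),\qquad u_0(z+m+1)=h^n(u_0(z+m)),$$
and $u_0(z+m)$ lies in the petal. For such $m$ define
$$\Phi(z)=\varphi(u_0(z+m))-nm.$$
This is an injective holomorphic function on $H_p$ with $\Phi(z+1)=\Phi(z)+n$. Thus $e^{2\pi i\Phi/n}$ is an injective function of $e^{2\pi iz}$ on a punctured disc, with winding number one. It follows that
$$\Phi(z)=nz+\text{const}+o(1)\qquad\text{as }\im z\to\infty.$$

Given $L$, choose $C$ so large that $\Phi$ maps $\{\re z>-L,\ \im z>C\}$ into $V_R$. By analytic continuation from the right, $u_0=\varphi^{-1}\circ\Phi$ and $u_1=\sigma_1\circ u_0$ on this region. So $u_0$ and $u_1$ tend to $P$ as stated.

For $w\in V_R$ with $\im w$ large, the point $\varphi^{-1}(w)$ has the same grand orbit as $u_0(\Phi^{-1}(w))$. Hence
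$$\pi(\varphi^{-1}(w))=\Gamma\,\Phi^{-1}(w)\longrightarrow p\qquad\text{as }\im w\to+\infty.$$
The left side does not depend on $p$, so $p$ is unique. The left side also has period $1$ in $w$. Since $H_p/\langle\tau\rangle$ embeds in $S$, this forces $n=1$. Every edge of the axis is now a translate of $u_0$ or $u_1$, which completes the proof.
\end{proof}

\section{Proof of Theorem A}\label{thma}

We keep the notation of Section \ref{dynamics}. We shall cut $S$ along curves on which both $Q_1$ and $Q_2$ are injective. One of these curves will separate the poles, unless $S$ is the quotient of a basin.

\medskip
\textbf{Step 1. The curves.} Define a $\Gamma$-equivariant map $f:\H\to T$ as follows.
\begin{itemize}
\item On the horodisc of an ordinary puncture, $f$ is constant, equal to a vertex fixed by $\tau$.
\item On the horodisc of a parabolic puncture, $f$ is an affine function of $\re z$ with values in the axis.
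\end{itemize}
Since $\Gamma$ acts freely on $\H$ and $T$ is contractible, $f$ extends equivariantly over a triangulation of the remaining compact part of $S$. We take it piecewise linear and transverse to the midpoints of the edges.

The preimage of the midpoints projects to a finite system of disjoint simple curves in $S$. All of them are closed, except for one arc with both ends at the parabolic puncture if there is such a puncture. There is only one arc, by Proposition \ref{cusp}.

Call the components of the complement of the curves \emph{regions}. Over a region, $f$ takes values nearest to vertices of one type, which we call the type of the region. Each curve has a region of type $1$ on one side and a region of type $2$ on the other.

If $f(z)$ is the midpoint of the edge $u$, set $s(\Gamma z)=u(z)$. By equivariance this is well defined on each curve $c$, and it extends to a local homeomorphism near $c$. Since $\pi_i\circ Q_i\circ s$ is the identity, $s$ is injective on $c$, and \emph{both $Q_1$ and $Q_2$ are injective on $s(c)$}.

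In the same way, let $R$ be a region of type $i$. If $f(z)$ lies in the half-edges at a vertex $v$ of type $i$ and $\Gamma z$ lies in the closure of $R$, set $s_R(\Gamma z)=v(z)$. Then $\pi_i\circ s_R$ is the identity, so $s_R$ is injective. It is holomorphic in $R$, and $s_R=Q_i\circ s$ on the boundary curves. It extends injectively over the ordinary punctures.

\medskip
\textbf{Step 2. A parabolic puncture gives a Klein combination.} Suppose that the system contains an arc $c$. By Proposition \ref{cusp}, $\gamma=s(c)\cup\{P\}$ is a Jordan curve. Both $Q_i$ are injective on it, because $Q_i(P)\notin Q_i(O)$. Let $D_i$ be the complementary disc of $\gamma$ corresponding to the type $i$ side of $c$. Then $D_1\neq D_2$.

Take a vertex of type $i$ on the axis, and let $u\ne u'$ be its two edges on the axis. Let $\Sigma\subset H_p$ be the open vertical strip between the rays which $f$ sends to their midpoints. The sets $u(\Sigma)$ and $u'(\Sigma)$ are connected. They avoid $\gamma$, since they lie in $O$ and project into a region. Each of them adjoins $\gamma$ on the type $i$ side, so both lie in $D_i$.

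But $Q_i\circ u=Q_i\circ u'$, while $u(z)\neq u'(z)$. So $Q_i$ is not injective on $D_i$, and Lemma \ref{darboux} gives $\omega_i\in D_i$. Thus $\gamma$ separates the poles, and $\F$ is a Klein combination.

\medskip
\textbf{Step 3. Orienting the curves.} Now suppose that all punctures are ordinary. If some $s(c)$ separates the poles, then $\F$ is a Klein combination. Assume that none does.

Then each $s(c)$ bounds a closed disc $B_c$ containing neither pole. By Lemma \ref{darboux}, each $Q_i$ maps $B_c$ homeomorphically onto the closed disc in $\C$ bounded by $Q_i(s(c))$.

Form the dual graph, whose vertices are the regions and whose edges are the curves. Direct the edge $c$ towards the side corresponding to $B_c$.

Let $R$ be a region of type $i$ and let $\overline R$ be its closure in $\overline S$. Then $s_R(\overline R)$ is a compact connected subsurface of the sphere, bounded by the curves $Q_i(s(c))$. The edge $c$ points towards $R$ exactly when this subsurface lies on the bounded side of $Q_i(s(c))$. So there are two possibilities.
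\begin{itemize}
\item If $\infty\in s_R(\overline R)$, no edge points towards $R$. We call $R$ a \emph{root}, and we have
\begin{equation}\label{root}
\Ch=s_R(\overline R)\cup\bigcup_{c'}Q_i(B_{c'}).
\end{equation}
\item Otherwise exactly one edge $c$ points towards $R$, and
\begin{equation}\label{nest}
Q_i(B_c)=s_R(\overline R)\cup\bigcup_{c'}Q_i(B_{c'}).
\end{equation}
The discs $Q_i(B_{c'})$ lie in the interior of $Q_i(B_c)$.
\end{itemize}
In both formulas $c'$ runs over the edges pointing away from $R$.

The dual graph is finite and connected, and each vertex has at most one incoming edge. It is therefore either a tree directed away from a single root, or it has no root and exactly one cycle. In the second case the cycle is directed, and all other edges point away from it.

The set $s_R(\overline R)$ meets $Q_i(Z)$ only at the images of punctures, and $Z$ is a union of fibres. Using (\ref{nest}) and induction from the leaves, we find:
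\begin{equation}\label{fin}
B_c\cap Z\ \text{ is finite for every edge $c$ which is not on a cycle.}
\end{equation}

\medskip
\textbf{Step 4. There is no root.} Suppose that there is one. By (\ref{root}) and (\ref{fin}), $Z$ is finite. Then $W=O$ has finite hyperbolic area, so the deck group of $g$ has finite index in $\Gamma$. Every edge of $T$ is a universal covering of $W$, so it has the form $g\circ\delta$ with $\delta\in\Gamma$. Hence $T$ is finite, contradicting Proposition \ref{tree}.

\medskip
\textbf{Step 5. The cycle gives an isolated attractor.} Let $c_0,\dots,c_{\ell-1},c_\ell=c_0$ be the directed cycle, and let $i_k$ be the type of the region between $c_k$ and $c_{k+1}$. By (\ref{nest}),
$$h_k=(Q_{i_k}|_{B_{c_k}})^{-1}\circ Q_{i_k}:B_{c_{k+1}}\longrightarrow\inte B_{c_k}$$
is univalent. So $h=h_0\circ\dots\circ h_{\ell-1}$ maps $B=B_{c_0}$ into its interior, and all its orbits converge to an attracting fixed point $x^*$.

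By (\ref{nest}) and (\ref{fin}), each set $B_{c_k}\setminus h_k(B_{c_{k+1}})$ meets $Z$ in finitely many points. So does $B\setminus h(B)$. Hence $Z\cap B$ accumulates only at $x^*$. The set $B\setminus(Z\cup\{x^*\})$ is connected and contains $s(c_0)$, so it lies in $\widehat W$.

Since $S$ is hyperbolic, $\pi$ extends holomorphically over the remaining points of $B\setminus\{x^*\}$, with values in $\overline S$. The extension is locally finite-to-one, so these points are regular too. Thus $x^*$ is an isolated attractor. The regions are planar and the dual graph has one cycle, so $\overline S$ is a torus.

Let $x$ be a point of $W$, or an isolated point of $Z$ with a punctured neighbourhood in $W$. We claim that some $s_R(\overline R)$, of type $i$, meets the $Q_i$-image of the grand orbit of $x$. For $x\in W$ this is the definition of $s_R$. For $x\in Z$, let $z$ tend to a cusp with $g(z)\to x$. Join $g$ by a finite path in $T$ to the vertex taken by $f$ on that horodisc, and pass to the limit in the finitely many edges of this path. This proves the claim.

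Now apply (\ref{nest}) repeatedly, following the directed edges backwards from $R$ to $c_0$. We find that the grand orbit of $x$ meets $B$. So $x$ lies in the basin of $x^*$.

\medskip
\textbf{Step 6. Conclusion.} If $\F$ is a Klein combination, its poles are regular by Lemma \ref{pingpong}. Suppose that Step 2 and the beginning of Step 3 do not produce a Klein combination for any choice of $W$. Then every regular point lies in the basin of an isolated attractor, by Step 5. It remains to show that neither pole is regular.

Suppose that $\omega_1$ is regular, and let $W$ contain a punctured neighbourhood of it. A small loop around $\infty$ in $Q_1(W)$ determines a parabolic deck transformation $\delta$ of the vertex $v=Q_1\circ g$. Since $Q_1$ is totally ramified over $\infty$, the element $\delta$ fixes no edge at $v$.

Write $\delta=\tau^k$, where $\tau$ generates the stabiliser of the cusp. Then $\tau$ fixes some vertex $v'$, and $\delta$ fixes the path from $v$ to $v'$. Hence $v'=v$. So $f=v$ on the horodisc, and $s_R$ takes the value $\infty$ at the corresponding puncture. The region $R$ is a root, contradicting Step 4. The same argument applies to $\omega_2$.

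Thus, whenever a pole is regular, the construction produces a Klein combination. Its Jordan curve lies in $O$, or in $O\cup\{P\}$. \qed

\section{Proof of Theorem B}\label{thmb}

\subsection{The hypotheses hold generically}

Being faithful and having no accidental parabolics are conditions on the algebraic curves $X_n$ and their formal branches. They are therefore preserved by the field automorphisms of $\C$. Any two tuples of algebraically independent numbers, of the same length, are related by such an automorphism. So in each case of the Main Theorem it is enough to treat one admissible parameter.

\begin{lemma}\label{schwarz}
Let $D_1,D_2$ be open round discs. Suppose that all branches of $\Cov_0^{Q_1}$ over $D_1$ are univalent maps into $D_2$, none of them onto. Suppose also that all branches of $\Cov_0^{Q_2}$ over $D_2$ are univalent maps into $D_1$. Then every closed chain with $x_0\in D_1\cup D_2$ is isolated among closed chains of its length, and is not parabolic.
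\end{lemma}

\begin{proof}
If $x_0\in D_1$, the chain follows a univalent self-map of $D_1$ which is not onto. By the Schwarz lemma its multiplier satisfies $0<|\lambda|<1$. If $x_0\in D_2$, then $x_{2n-1}\in D_1$. The reversed sequence $(x_{2n-1},x_{2n-2},\dots,x_0,x_{2n-1})$ is then a closed chain of the first kind, so the original chain has multiplier $1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In case 3, let $q_i$ be a polynomial of degree $d_i$ with simple roots, one of them $0$. Put
$$Q_1(z)=q_1(\varepsilon z),\qquad Q_2(z)=q_2(\varepsilon/z).$$
For small $\varepsilon$, Lemma \ref{schwarz} applies with $D_1=\{|z|<2\}$ and $D_2=\{|z|>1/2\}\cup\{\infty\}$. These discs cover the sphere. The same holds for all nearby coefficients, among which are algebraically independent ones.

In cases 1 and 2, $Q$ has a simple critical point $P$ fixed by $J$, and no other critical point lies in the fibre of $P$. Choose $a$ very close to $P$ and transcendental over the coefficients of $Q$. Let $D_1$ be the open disc with diameter $[P,a]$, and let $D_2=J(D_1)$ be its exterior.

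The set $\sigma_1(\overline D_1)$ is small and convex, and lies on the other side of the tangent to $D_1$ at $P$. The other branches of $\Cov_0^Q$ near $P$ are univalent, with values far from $D_1$. So Lemma \ref{schwarz} applies.

It remains to consider chains with $x_0\in\partial D_1$. For these, $x_1\in D_2$ unless $x_0=x_1=P$. Once a chain has $x_{2k+1}\in D_2$, all its later even terms lie in $D_1$. So the only closed chains starting on $\partial D_1$ are the constant chains at $P$.

Finally, put $\zeta=z-P$ and write $\sigma_1(\zeta)=-\zeta+\kappa\zeta^2+\cdots$. Then
$$J\sigma_1(\zeta)=\zeta-\Big(\kappa+\frac2{a-P}\Big)\zeta^2+\cdots.$$
The quadratic coefficient is non-zero for $a$ close to $P$. So $P$ is a contact point, and the constant chains at $P$ are isolated.
\end{proof}

\subsection{Proof of the Main Theorem and its corollaries}

\begin{proof}[Proof of the Main Theorem]
The dichotomy follows from Theorems A and B. We must identify alternative (a) for $\F_a$. If $a\in\K$, then $\infty$ lies outside the limit set, where the action is properly discontinuous \cite[Section 3]{BL1}. So (a) holds.

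Conversely, suppose that (a) holds, with the curve $\gamma$ given by Theorem A and discs $B_1\ni a$ and $B_2\ni\infty$. The point $P=1$ is critical for both $Q_1$ and $Q_2$, so it lies on $\gamma$. The points $-1$ and $2$ do not. We enlarge $B_1$ and $B_2$ to fundamental domains.

Join $0=Q_2(P)$ to $\infty$ by an arc meeting $Q_2(B_2)$ only at $0$. Its preimage under $Q_2$ is a Jordan curve through $P$. This curve bounds a fundamental domain $\Delta_J\supset B_2\setminus\{P\}$ for $J$.

Next let $\eta$ be an arc from $-2=Q(P)$ to $\infty$ which avoids $2$ and meets $Q(B_1)$ only at $-2$. Its preimage consists of three arcs from $\infty$, two of which end at $P$. These two form a Jordan curve. The side $\Delta_\eta$ not containing the third arc is mapped univalently onto $\Ch\setminus\eta$, and is a fundamental domain for $\Cov_0^Q$. The other component of $Q^{-1}(\Ch\setminus\eta)$ is a double cover branched at $-1$. We need to choose $\eta$ so that $B_1\setminus\{P\}\subset\Delta_\eta$.

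If $2\in Q(B_1)$, then $B_1$ contains the non-critical preimage of $2$, and any $\eta$ will do. Otherwise take two such arcs $\eta,\eta'$ bounding a disc which contains $2$ and misses $Q(B_1)$. Use a base point in $\inte Q(B_1)$, and consider the monodromy of $Q$.

Let $\alpha$ be the transposition at $-2$; it moves the sheet of $B_1$. Let $\beta,\beta'$ be the transpositions given by loops around $2$ which avoid $\eta,\eta'$ respectively. Then $\beta'=\alpha\beta\alpha$, and $\beta\ne\alpha$ because the monodromy group is transitive. Hence one of $\beta,\beta'$ fixes the sheet of $B_1$, and the corresponding arc, which we rename $\eta$, has the required property.

We now have $\Delta_\eta\cup\Delta_J=\Ch\setminus\{P\}$, so $a\in\K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-outside}]
Suppose that $\F_a$ has a regular point. Since $a\notin\K$, we are in Step 5 of Section \ref{thma}. There $\overline S$ is a torus, and $\pi$ induces a non-constant holomorphic map, hence a covering, from the torus of $h$-orbits near $x^*$ onto $\overline S$.

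Pull back a constant Beltrami differential of modulus $|t|<1$, depending linearly on $t$, from $\overline S$ to $\widehat W$, and extend it by zero. The result is invariant under both covering correspondences. Let $\psi_t$ be the integrating map which fixes $\infty$ and $\pm1$.

The map $\psi_t$ carries the fibres of $Q$ to those of a cubic polynomial with critical points $\pm1$, that is, to the fibres of $Q$ again. It conjugates $J$ to the involution fixing $1$ and $a(t)=\psi_t(a)$. So it conjugates $\F_a$ to $\F_{a(t)}$, and $a(t)$ is holomorphic in $t$.

The multiplier of the deformed attractor is a non-constant holomorphic function of $t$, whereas $\F_a$ has only countably many multipliers. Hence $a(t)$ is not constant, and its values fill a neighbourhood of $a$. These conjugacies preserve the existence of a Klein combination pair, so this neighbourhood is disjoint from $\K$.
\end{proof}

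\begin{proof}[Proof of Corollary \ref{cor-poly}]
In case 3 there is no contact point, so the curve of Theorem A lies in $O$. Hence $B_i$ is a component of $Q_i^{-1}(Q_i(B_i))$. The union $B_i'$ of the other components is a finite union of closed discs disjoint from $B_i$.

The correspondence $\Cov_0^{Q_i}$ restricts to a proper map $G_i:B_i'\to B_i$ of degree $d_i-1$. We have $B_2'\subset\inte B_1$ and $B_1'\subset\inte B_2$. So $G_2\circ G_1$ is a branch of $\F$ with the required properties, where $V=\inte B_2$ and $U=G_1^{-1}(\inte B_2')$.
\end{proof}

\begin{thebibliography}{BLLSR}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964), 413--429.

\bibitem[Be]{Be} L. Bers, \emph{An approximation theorem}, J. Analyse Math. 14 (1965), 1--4.

\bibitem[B]{B} S. Bullett, \emph{A combination theorem for covering correspondences and an application to mating polynomial maps with Kleinian groups}, Conform. Geom. Dyn. 4 (2000), 75--96.

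\bibitem[BL]{BL1} S. Bullett, L. Lomonaco, \emph{Mating quadratic maps with the modular group II}, Invent. Math. 220 (2020), 185--210.

\bibitem[BLLM]{BLLM} S. Bullett, L. Lomonaco, M. Lyubich, S. Mukherjee, \emph{Mating parabolic rational maps with Hecke groups}, arXiv:2407.14780.

\bibitem[BLLSR]{BLLSR} S. Bullett, L. Lomonaco, A. Lobato do Nascimento, P. I. Suarez Navarro, M. Ratis Laude, \emph{Tessellating the discreteness locus for the modular mating family of correspondences}, arXiv:2608.17243.

\bibitem[BLR]{BLR} S. Bullett, L. Lomonaco, M. Ratis Laude, \emph{Matings between compositions of rational maps and free products of finite cyclic groups}, arXiv:2607.14364.

\bibitem[BP1]{BP1} S. Bullett, C. Penrose, \emph{Mating quadratic maps with the modular group}, Invent. Math. 115 (1994), 483--511.

\bibitem[BP2]{BP2} S. Bullett, C. Penrose, \emph{Regular and limit sets for holomorphic correspondences}, Fund. Math. 167 (2001), 111--171.

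\bibitem[F]{F} P. Fatou, \emph{Sur l'it\'eration de certaines fonctions alg\'ebriques}, Bull. Sci. Math. 46 (1922).

\bibitem[GL]{GL} F. Gardiner, N. Lakic, \emph{Quasiconformal Teichm\"uller theory}, Amer. Math. Soc., 2000.

\bibitem[LLM]{LLM} Y. Luo, M. Lyubich, S. Mukherjee, \emph{A general dynamical theory of Schwarz reflections, B-involutions, and algebraic correspondences}, arXiv:2408.00204.

\bibitem[Ma]{Ma} B. Maskit, \emph{A characterization of Schottky groups}, J. Analyse Math. 19 (1967), 227--230.

\bibitem[MS]{MS} C. McMullen, D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998), 351--395.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[St]{St} J. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale Univ. Press, 1971.

\bibitem[Su]{S} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I}, Ann. of Math. 122 (1985), 401--418.

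\end{thebibliography}

\end{document}
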